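\documentclass[11pt]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Rc}{\mathrm{Rc}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\phi}{\varphi}
\let\epsilon=\varepsilon

\begin{document}

\title[Loss of Parabolicity in RG-2 Flow]{Loss of Parabolicity in the Second-Order Renormalization Group Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{RG flow; parabolicity; neckpinch; preserved curvature conditions.}
\subjclass[2020]{Primary 53E99; Secondary 35K65}

\begin{abstract}
The second order Renormalization Group flow with coupling $\alpha>0$ is weakly parabolic as long as all sectional curvatures satisfy $1+\alpha K>0$. We show that in every dimension $n\ge3$ this condition can fail in finite time while the curvature stays bounded. On $S^1\times S^{n-1}$ this happens to every rotationally symmetric solution except the homogeneous ones, however small $\alpha$ is. On every closed manifold it happens for an open set of initial metrics with arbitrarily small curvature, and on $S^n$ it happens for an open set of metrics with positive sectional curvature. In the last two cases the solution is smooth up to the final time. We also show that no open convex pointwise curvature condition which implies parabolicity is preserved by the flow.
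\end{abstract}

\maketitle

\section{Introduction}

Truncating the Renormalization Group flow of the nonlinear sigma model \cite{F} after two loops produces the \emph{RG-2 flow}
\begin{equation}\label{RG2}
\partial_t g=-2\Rc-\frac{\alpha}{2}\Rm^2,\qquad \Rm^2_{ij}=R_{iklm}R_j{}^{klm},
\end{equation}
where $\alpha>0$ is the coupling constant. Unlike the Ricci flow, this system changes type with the metric. We call a metric \emph{parabolic} if its sectional curvatures satisfy
\begin{equation}\label{par}
1+\alpha K(P)>0\quad\text{for every tangent plane }P.
\end{equation}
On a closed manifold, every parabolic metric generates a unique solution for a short time \cite{O,CM,GGI2}.

Hamilton \cite{H} showed that a Ricci flow on a closed manifold continues until its curvature blows up. Oliynyk \cite{O} pointed out that RG-2 flow might also end in a second way, by losing parabolicity, and he excluded this for negatively curved surfaces. Gimre, Guenther and Isenberg \cite[Remark 2]{GGI2} raise the corresponding invariance problem in general dimensions. Cremaschi and Mantegazza \cite[Section 3]{CM} ask which curvature conditions, if any, are preserved in dimension three, and what happens at the maximal time. We consider the following questions: Is \eqref{par} preserved, at least if the initial curvature is positive, or is small compared to $1/\alpha$? Is some stronger convex condition on the curvature preserved? We find that in every dimension $n\geq3$ the answers are negative.

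Our starting point is the study of homogeneous geometries in \cite{GGI1}. There, rotational symmetry reduces the flow to two metric functions, and a distinguished solution curve divides the phase plane into regions with different fates. We apply this approach to geometries which are not homogeneous, with the shrinking cylinder of \cite[Section 4]{GGI1} as the distinguished solution. To each cross section of a neck we assign the time at which the cylinder of the same radius would collapse. This function satisfies a heat equation, and from it we can read off how the neck leaves the cylinder once $\alpha\times$curvature becomes large.

For the rotationally symmetric metrics on $S^1\times S^{n-1}$, we obtain a complete dichotomy (Theorem \ref{neck}). The homogeneous ones collapse, as they do under Ricci flow. Every other parabolic one loses parabolicity in finite time, with its curvature bounded and its radius bounded away from zero. This holds for every $\alpha>0$, so in this class a parabolic RG-2 flow never forms a neckpinch.

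For an arbitrary closed manifold of dimension $n\ge3$, we find an open set of initial metrics whose flows converge smoothly, in finite time, to metrics on which \eqref{par} fails (Theorem \ref{any}). No symmetry is imposed, and the initial curvature and any finite number of its derivatives can be as small as we like in units of $\alpha$.

For pointwise curvature conditions, we show that no nonempty open convex condition implying \eqref{par} is preserved (Theorem \ref{none}). Moreover, there is an open set of positively curved metrics on $S^n$ whose flows lose parabolicity (Theorem \ref{pos}). Thus Hamilton's convergence theorem for positively curved three-manifolds does not extend to RG-2 flow, although the Berger spheres do behave as they do under Ricci flow \cite{GGI1}. In these last examples $\alpha|\Rm|$ is large.

The main analytic difficulty is to control a solution all the way to the time at which the equation degenerates. We show that if the minimum $w$ of $1+\alpha K$ falls to zero at a definite rate, then each Sobolev norm of the curvature grows at most like a power of $1/w$, with an exponent \emph{independent of the number of derivatives}. Interpolation then shows that these norms are in fact bounded. We make no claim about continuing solutions into the region where \eqref{par} fails.

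Section \ref{Prev} recalls the earlier work and fixes notation. In Section \ref{Cyl} we write out the equations for cylinders and necks, and in Section \ref{Edge} we prove the estimate just described. The four theorems are proven in Section \ref{Analysis}.

\section{Previous Results on the Parabolicity of RG-2 Flow}\label{Prev}

Short-time existence and uniqueness under \eqref{par} are proven in \cite{O} for $n=2$, in \cite{CM} for $n=3$, and in \cite{GGI2} for all $n$. It is shown in \cite{GGI2} that the principal symbol of the DeTurck-modified flow at a unit covector $\xi$ is triangular. Its eigenvalues are $1$ and $1+\frac\alpha2(K_i+K_j)$, where the $K_i$ are sectional curvatures of planes through $\xi$. We always let $[0,T)$ denote the maximal interval on which a solution exists and is parabolic.

On a surface, the Gauss curvature satisfies $\partial_tK=(\Delta+2K)(K+\frac\alpha2K^2)$, as computed in \cite{O}. The maximum principle then preserves every lower bound $K\ge K_0>-1/\alpha$, so the restriction $n\geq3$ in our results is necessary. In higher dimensions the flow has been studied near flat and hyperbolic metrics \cite{GO}, on homogeneous spaces \cite{GGI1}, through its fixed points and solitons \cite{GGI3}, and by means of entropy functionals \cite{CG}. We know of no earlier example in which \eqref{par} is lost. The need for estimates on the derivatives of curvature when $n\geq3$ is noted at the end of \cite{O}.

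It is convenient to put $a=2/\alpha$ and rescale time, so that the flow becomes
\begin{equation}\label{flow}
\partial_tg=-2a\,\Rc-\Rm^2.
\end{equation}
Multiplying both $g$ and $t$ in \eqref{RG2} by a constant multiplies $\alpha$ by the same constant. We may therefore take $a=1$, and we do so unless stated otherwise. Our sign convention is $R_{ijij}=K(e_i\wedge e_j)$, and $I$ denotes the curvature tensor of the unit sphere. We set
$$W(P)=a+2K(P),\qquad w=\min_PW(P),$$
so that \eqref{par} reads $w>0$. We write $\dot W(P)$ for the rate of change of $W$ on a fixed plane, as computed from \eqref{flow}. It depends continuously on $a\geq 0$, on $P$, and on the $4$-jet of the metric.

\begin{definition}
A solution \emph{exits} if $T<\infty$, the solution extends smoothly to $M\times[0,T]$, $w(T)=0$, and at time $T$ we have $\dot W(P)<0$ for every plane with $W(P)=0$.
\end{definition}

Any smooth extension of such a solution beyond $T$ immediately has $w<0$. While $w$ stays away from zero, we can use the following standard perturbation result.

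\begin{lemma}\label{shadow}
Let $g_j(t)$, $t\in[0,t_*]$, be families of metrics on closed $n$-manifolds $M_j$. Suppose that $w$ and the injectivity radius have positive lower bounds, and that each space-time derivative of $\Rm$ and of $\partial_tg_j$ is bounded, all independently of $j$. Suppose also that $\partial_tg_j+2\Rc+\Rm^2\to0$ uniformly with all derivatives. Then for large $j$ the solution with initial metric $g_j(0)$ is parabolic on $[0,t_*]$, and its difference from $g_j(t)$ tends to zero uniformly with all derivatives.
\end{lemma}

\begin{proof}
Take $g_j(t)$ as the reference metric in DeTurck's trick. By the symbol computation above, the linearizations at $g_j$ are uniformly parabolic in the sense of Petrovsky. Their coefficients are uniformly smooth in charts of a fixed size. The Schauder estimates for such systems \cite{E,LSU} are local, so the linear initial value problems have solution operators bounded independently of $j$ in each parabolic H\"older norm. The contraction principle now gives solutions of the modified flow whose differences from $g_j$ tend to zero. The DeTurck vector fields then also tend to zero with all derivatives, so the same conclusion holds after we undo the diffeomorphisms.
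\end{proof}

In particular, solutions depend continuously on their initial metrics on compact subintervals of $[0,T)$.

\section{RG-2 Flow for Cylinders and Necks}\label{Cyl}

Let $n=m+1\ge3$, and consider the metrics
\begin{equation}\label{warp}
g=ds^2+r^2g_{S^m},\qquad ds=\rho(x,t)\,dx,\quad r=r(x,t),
\end{equation}
on $S^1\times S^m$. This form is preserved, since the flow preserves isometries. With $H=r_s/r$, the sectional curvatures of the planes containing $\partial_s$ and of those orthogonal to it are
$$K=-H_s-H^2,\qquad L=r^{-2}-H^2.$$
The curvature of any plane $P$ is $qK+(1-q)L$, where $q$ is the squared length of the projection of $\partial_s$ to $P$. Writing $F(K)=K+K^2$, we find that \eqref{flow} becomes
\begin{equation}\label{red}
\partial_t\log r=-F(K)-(m-1)F(L),\qquad \partial_t\log\rho=-mF(K).
\end{equation}
Using $[\partial_t,\partial_s]=mF(K)\partial_s$ and $L_s=2H(K-L)$, we calculate
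\begin{align}
H_t&=-(1+2K)K_s-2(m-1)(1+2L)H(K-L)+mHF(K),\label{Ht}\\
K_t&=\big((1+2K)K_s\big)_s+H\big[(2-m)(1+2K)+2(m-1)(1+2L)\big]K_s\label{Kt}\\
&\quad+2(m-1)(K-L)\big[4H^2(K-L)-(1+2L)(K+H^2)\big]+2mKF(K).\notag
\end{align}

If $r$ is constant in space, we have the homogeneous cylinder of \cite{GGI1}, for which $r_t=-(m-1)(r^{-1}+r^{-3})$. Its remaining lifetime is
$$\tau(r)=\frac{r^2-\log(1+r^2)}{2(m-1)}.$$
We also need the functions
$$\beta=r\frac{d\tau}{dr}=\frac{r^4}{(m-1)(1+r^2)},\qquad b=\frac{d\beta}{d\tau}-1=\frac{3+r^2}{1+r^2}.$$
They satisfy $2\tau\le\beta\le4\tau$ and $r\,db/dr=-(b-1)(3-b)$. For bounded $r$, $\tau$ is comparable to $r^4$, and as $r\to0$ we have $b\to3$ and $\beta/\tau\to4$.

For a general solution of \eqref{red}, we define the \emph{predicted collapse time} $v=t+\tau(r)$. Then
\begin{equation}\label{HK}
H=\frac{v_s}{\beta},\qquad K=-\frac{v_{ss}}{\beta}+bH^2.
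\end{equation}
Since $(m-1)\beta F(r^{-2})=1$, the first equation in \eqref{red} takes the form
\begin{equation}\label{vt}
v_t=(1+K)v_{ss}+Dv_s,\qquad D=H\big[(m-1)(1+2r^{-2}-H^2)-b(1+K)\big].
\end{equation}

A phase plane picture suggests what to expect. At the waist of a reflection symmetric neck we have $H=K_s=0$. If we neglect $K_{ss}$, then \eqref{red} and \eqref{Kt} form a closed system for $(K,L)$, and the cylinder is the orbit $K=0$. Nearby orbits satisfy $K\approx\text{const}\cdot(L+L^2)$, so those with $K<0$ should reach $K=-\frac12$ while $L$ is finite. This picture is only a guide, and the proofs below use the full equations.

\section{RG-2 Flow Near the Boundary of the Parabolic Region}\label{Edge}

In this section no symmetry is assumed, and all constants are uniform in $a\in(0,1]$. Put $U=\Rm+\frac a2I$. Then \eqref{flow} reads $\partial_tg=-2S$, with $S_{jl}=\frac12U_{jpqr}U_{lpqr}-\frac{n-1}4a^2g_{jl}$. The variation formula for the curvature is
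$$\partial_tR_{ijkl}=\nabla_i\nabla_kS_{jl}-\nabla_i\nabla_lS_{jk}-\nabla_j\nabla_kS_{il}+\nabla_j\nabla_lS_{ik}+\Rm*S.$$
Consider the terms in which the factor $U_{jpqr}$ is not differentiated. Two applications of the second Bianchi identity give, up to commutators,
$$\tfrac12U_{jpqr}\nabla_i(\nabla_kU_{lpqr}-\nabla_lU_{kpqr})=-\tfrac12U_{jpqr}\nabla_p\nabla_iU_{qrkl}=U_{pjqr}\nabla_p\nabla_qR_{irkl}.$$
The other three indices contribute in the same way. Hence
\begin{equation}\label{Rmt}
\partial_t\Rm=A^{pq}\nabla_p\nabla_q\Rm+\nabla\Rm*\nabla\Rm+Q(\Rm),
\end{equation}
where $Q$ is a polynomial of degree at most three, and $A^{pq}$ is the derivation of $\Lambda^2\otimes\Lambda^2$ induced by the symmetric matrix with $(j,r)$ entry $\frac12(U_{pjqr}+U_{qjpr})$.

Each $A^{pq}$ is symmetric. For a unit vector $\xi$, the operator $A^{pq}\xi_p\xi_q$ is induced by the Jacobi operator $(U_\xi)_{jr}=U_{pjqr}\xi_p\xi_q$, which kills $\xi$ and is at least $w/2$ on $\xi^\perp$. Consequently, if $w\geq0$, then
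\begin{equation}\label{LH}
A^{pq}\xi_p\xi_q\ge w|\xi|^2\quad\text{on }\Lambda^2\otimes\Lambda^2.
\end{equation}

We next need a version of the sharp G\aa rding inequality \cite{LN} in which the leading constant does not depend on the rank of the tensor. The proof averages over small windows, in the spirit of \cite{CF}.

\begin{lemma}\label{Garding}
Suppose that $0<w\le1$, that the injectivity radius is at least $\iota$, and that $|\nabla^j\Rm|\le\Lambda$ for $j\le2$. Let $X$ be a Lipschitz section of $(T^*M)^{\otimes k}\otimes\Lambda^2\otimes\Lambda^2$, with $A^{pq}$ acting on the last two factors. Then
$$\int\ip{A^{pq}\nabla_pX,\nabla_qX}\ge\frac w2\int|\nabla X|^2-\Big(\frac Cw+C_k\Big)\int|X|^2,$$
where $C$ depends only on $n,\iota,\Lambda$, and $C_k$ depends also on $k$.
\end{lemma}

\begin{proof}
For small $\ell$, let $\chi_y(x)$ be a fixed bump function of $d(x,y)/\ell$, supported in $d(x,y)<\ell$, divided by a function of $x$ so that $\int\chi_y(x)^2dy=1$. Then $\int\chi_y\nabla\chi_y\,dy=0$ and $\int|\nabla\chi_y|^2dy\le C\ell^{-2}$. Let $A_y$ be the extension of $A(y)$ to $B(y,\ell)$ by radial parallel transport.

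In normal coordinates and a radially parallel frame at $y$, the components of $A_y$ are constant, and $|\nabla Y-\partial Y|\le C\ell^2|\partial Y|+C_k\ell|Y|$. So for $Y$ supported in $B(y,\ell)$, Plancherel's theorem and \eqref{LH} give
$$\int\ip{A_y^{pq}\nabla_pY,\nabla_qY}\ge(w-C\ell^2)\int|\nabla Y|^2-C_k\int|Y|^2.$$
We assume $C\ell^2\le w$, put $Y=\chi_yX$, and integrate in $y$. If $y=\exp_xu$, then $A_y(x)=A(x)+\nabla_uA(x)+O(\ell^2)$ and $dy=(1+O(\ell^2))du$, while $\chi_y(x)$ is even in $u$. It follows that
$$\int\chi_y^2A_y\,dy=A+O(\ell^2),\qquad\int\chi_y\nabla\chi_y\otimes A_y\,dy=O(1).$$
We therefore obtain
$$\int\ip{A^{pq}\nabla_pX,\nabla_qX}\ge(w-C\ell^2)\int|\nabla X|^2-C\int|X||\nabla X|-(C\ell^{-2}+C_k)\int|X|^2.$$
Taking $\ell^2$ to be a small fixed multiple of $w$ and using Young's inequality, we have the result.
\end{proof}

We can now follow a solution to the boundary. Estimates with a coefficient which blows up like $(T-t)^{-1}$, as in the proof below, are familiar from weakly hyperbolic equations \cite{Ol}.

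\begin{proposition}\label{exit}
Given $n$ and positive numbers $c,\iota,\Lambda$, there is an integer $k_0$, and given also $\Lambda'$ there is $\delta>0$, with the following property. Let $0<a\le1$, and let $g_0$ be a metric on a closed $n$-manifold with injectivity radius at least $\iota$, with $|\nabla^j\Rm|\le\Lambda$ for $j\le4$, and with $|\nabla^j\Rm|\le\Lambda'$ for $j\le k_0$. If $0<w(g_0)<\delta$ and
\begin{equation}\label{trans}
\dot W(P)\le-c\quad\text{whenever}\quad W(P)\le c,
\end{equation}
then the solution with initial metric $g_0$ exits.
\end{proposition}

\begin{proof}
Write $w_0=w(g_0)$. Let $[0,T')\subset[0,T)$ be the maximal interval on which $|\nabla^j\Rm|\le\Lambda+1$ for $j\le4$. There $\partial_tg$, $\partial_tW$ and $\partial_t^2W$ are bounded. Hence for some fixed time $t_1\le1$ we have $\frac12g_0\le g\le2g_0$, and neither $W$ nor $\dot W$ changes by more than $c/2$. Take $\delta<\min(1,ct_1/2)$. Then $w$ is attained only on planes which initially had $W\le c$, so $w'\le-c/2$ almost everywhere. Thus $T'\le2w_0/c<t_1$, and
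\begin{equation}\label{ints}
\int_0^t\frac{dt}{w}\le\frac2c\log\frac{w_0}{w(t)},\qquad\int_0^{T'}\Big(\frac{w_0}{w}\Big)^{1/2}dt\le\frac{4w_0}{c}.
\end{equation}
Since the curvature is bounded and unit balls have volume bounded below, the injectivity radius stays bounded below \cite{CGT}.

Fix $x_0\in M$, and let $\phi=\exp(-\nu d_{g_0}(x_0,\cdot))$. By volume comparison we may choose $\nu=\nu(n,\Lambda)$ so that $\int\phi^2d\mu\le C$. All integral norms below use the measure $\phi^2d\mu$. Because $|\nabla\phi|\le C\phi$, Hamilton's interpolation argument \cite[Section 12]{H} applies to this measure. Indeed, for a tensor $Y$ let $y_i$ be the $L^{2k/i}$ norm of $\sum_{j\le i}|\nabla^jY|$. One integration by parts and H\"older's inequality give $y_i^2\le C_ky_{i-1}y_{i+1}$, and hence
\begin{equation}\label{interp}
y_i\le C_k\,y_0^{1-i/k}y_k^{i/k},\qquad 0\le i\le k.
\end{equation}

Let $E_k=1+\sum_{j\le k}\|\nabla^j\Rm\|_2^2$. We claim that
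\begin{equation}\label{energy}
\frac{dE_k}{dt}\le\Big(\frac{C_*}{w}+C_k\Big)E_k,
\end{equation}
with $C_*=C_*(n,\iota,\Lambda)$ independent of $k$. The terms of $E_k$ with $j\le2$ have bounded time derivatives, so it suffices to estimate $\frac{d}{dt}\|X\|_2^2$ for $X=\nabla^k\Rm$ and $k\ge3$. Differentiating \eqref{Rmt}, we have
\begin{equation}\label{Xt}
\partial_tX=A^{pq}\nabla_p\nabla_qX+\sum_{l=1}^k(\nabla_{i_l}A^{pq})\nabla_p\nabla_q\nabla_{i_1}\cdots\widehat{\nabla_{i_l}}\cdots\nabla_{i_k}\Rm+\nabla\Rm*\nabla X+\mathcal R_k.
\end{equation}
The third term arises when all $k$ derivatives fall on one factor of $\nabla\Rm*\nabla\Rm$, so it is bounded by $C|\nabla X|$ with $C$ independent of $k$.

The remainder $\mathcal R_k$ is a sum of products of factors $\nabla^j\Rm$, each of order at most $k$, with total order at most $k+2$. Factors of order at most two are bounded. If a product has two or more other factors, then these are derivatives of $\nabla^2\Rm$ of total order at most $k-2$, and we apply H\"older's inequality and \eqref{interp} to $\nabla^2\Rm$. Thus $\|\mathcal R_k\|_2^2\le C_kE_k$.

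Now pair \eqref{Xt} with $\phi^2X$ and integrate. Up to terms of the type of $\mathcal R_k$, each summand in the second term contributes $\ip{B\nabla_p\nabla_qY,\nabla_rY}$, where $Y=\nabla^{k-1}\Rm$ and $B=\nabla_rA^{pq}$. Since $B$ is symmetric, twice this quantity equals
$$\nabla_p\ip{B\nabla_qY,\nabla_rY}+\nabla_q\ip{B\nabla_pY,\nabla_rY}-\nabla_r\ip{B\nabla_pY,\nabla_qY},$$
up to an error bounded by $C_k(|Y|^2+|\nabla Y|^2)$. Its weighted integral is therefore at most $C_kE_k$. In the first term we integrate by parts and apply Lemma \ref{Garding} to $\phi X$. The variation of the metric contributes at most $C_kE_k$. Altogether,
$$\frac12\frac d{dt}\|X\|_2^2\le-\frac w4\|\nabla X\|_2^2+C\|X\|_2\|\nabla X\|_2+\frac Cw\|X\|_2^2+C_kE_k,$$
with $C$ independent of $k$. Young's inequality now gives \eqref{energy}.

It follows from \eqref{ints} and \eqref{energy} that $E_k\le C_kE_k(0)(w_0/w)^{2C_*/c}$. By the Sobolev inequality on a ball about $x_0$, and \eqref{interp} applied to $\Rm$, we have $|\nabla^j\Rm|(x_0)\le C_kE_k^{(j+n)/2k}$ for $k\geq j+n$. Choosing $k$ large, and recalling that $x_0$ is arbitrary, we conclude that
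\begin{equation}\label{slow}
\sup|\nabla^j\Rm|\le C_j'\,(w_0/w)^{1/6}\quad\text{for every }j.
\end{equation}
Let $k_0$ be a value of $k$ which suffices for $j\le6$. For those $j$, the constant $C'_j$ depends only on $n,c,\iota,\Lambda,\Lambda'$.

The right side of the evolution equation for $\nabla^j\Rm$ is at most cubic in the derivatives of $\Rm$ of order up to $j+2$. By \eqref{slow} and \eqref{ints}, the quantity $|\nabla^j\Rm|$ therefore changes by at most $C_j''w_0$ on $[0,T')$. If $\delta$ is small, this is less than $\frac12$ for $j\le4$, and so $T'=T$. All derivatives of the curvature are then bounded on $[0,T)$, and the solution extends smoothly to $t=T$. We must have $w(T)=0$, since otherwise we could continue it as a parabolic solution. Finally, the planes with $W=0$ at time $T$ have $\dot W\le-c/2$.
\end{proof}

\begin{corollary}\label{open}
On a closed manifold, the set of parabolic metrics whose solutions exit is open in the $C^\infty$ topology.
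\end{corollary}

\begin{proof}
If $g(t)$ exits, then by compactness it satisfies \eqref{trans} on $[0,T]$, with some constant $2c$ in place of $c$. Its geometry is also bounded on $[0,T]$. Take $\delta$ from Proposition \ref{exit} for slightly weaker bounds, and choose $t_*<T$ with $w(t_*)<\delta/2$. By Lemma \ref{shadow}, nearby solutions reach time $t_*$ and satisfy the hypotheses of the proposition there.
\end{proof}

\section{Analysis of RG-2 Flow for Three Classes of Initial Geometries}\label{Analysis}

We treat in turn rotationally symmetric geometries, weakly curved geometries, and geometries which satisfy a convex curvature condition.

\subsection{Rotationally symmetric geometries}

\subsubsection{Ricci Flow Case}
For the metrics \eqref{warp}, the Ricci flow gives $(r^2)_t\le-2(m-1)$ at a maximum of $r$. Every solution thus has a finite lifetime, and by \cite{H} its curvature blows up. See \cite{AK} for the formation of neckpinches in rotational symmetry.

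\subsubsection{RG-2 Case}
Let \eqref{warp} be a solution with maximal parabolic interval $[0,T)$. Constants here may depend on the solution. At an extremum of $H$ we have $H^2=-K<\frac12$, so $H^2<\frac12$ everywhere. The maximum principle for \eqref{vt} bounds $v$ from above. Hence $T<\infty$ and $r$ is bounded.

Since $F\ge-\frac14$, it follows from \eqref{red} that $e^{-mt/4}r$ and $e^{-mt/4}\rho$ are nonincreasing. So the length $\ell(t)$ of the circle is bounded, and because $|(\log r)_s|<1$, so is $\max r/\min r$. Consequently, either $r$ is bounded away from zero, or $r\to0$ uniformly as $t\to T$.

At a minimum of $r$ we have $\tau_t=-1-\beta F(K)\le-1+\tau$. Once $\min\tau\le\frac12$, it therefore decreases at a rate of at least $\frac12$. Since it stays positive until time $T$, we obtain
\begin{equation}\label{rlow}
r^{-4}\le C(T-t)^{-1}.
\end{equation}

\begin{lemma}\label{Kup}
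Let $r_*(t)$ be the minimum of $r$ over $S^1\times[0,t]$. Then $K\le C(1+r_*^{-4/3})$.
\end{lemma}

\begin{proof}
We use Bernstein's method. Where $K>0$, let $Z=\log K+\psi(H)$, with $\psi(H)=-\frac12\log(1-H^2)$. Note that $\psi$ and its derivatives are bounded. At a spatial maximum of $Z$ with $K\ge1$,
$$K_s=-\psi'KH_s,\qquad \frac{K_{ss}}K\le(\psi'^2-\psi'')H_s^2+\psi'(K_s+2HH_s),$$
and $H_s=-K+O(1)$. From \eqref{Ht} and \eqref{Kt} we then find
\begin{align*}
Z_t&=(1+2K)\Big(\frac{K_{ss}}K-\psi'K_s\Big)+\frac{2K_s^2}K+O(K^2+r^{-4})\\
&\le(4\psi'^2-2\psi'')K^3+C(K^2+r^{-4}).
\end{align*}
Since $4\psi'^2-2\psi''=-2/(1-H^2)\le-2$, the maximum of $Z$ decreases whenever $K$ at the maximum point exceeds a fixed multiple of $1+r^{-4/3}$.
\end{proof}

The next step uses the Sturm theorem of Angenent \cite{An}. Let $u\not\equiv0$ solve a linear homogeneous parabolic equation with smooth coefficients on the circle. Then the number of zeros of $u(\cdot,t)$ is finite after the initial time, is nonincreasing, and drops whenever there is a multiple zero.

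\begin{lemma}\label{rigid}
If $r\to0$ as $t\to T$, then the solution is homogeneous.
\end{lemma}

\begin{proof}
We regard \eqref{vt} as a linear equation. It is solved by $v-T$, which tends to zero uniformly. Suppose that $v-T\not\equiv0$, and let $J$ bound the number of its zeros for $t\ge T/2$.

By \eqref{rlow} and Lemma \ref{Kup}, we have $|K|\le C(T-t)^{-1/3}$ and $|D|\le C(T-t)^{-1/2}$. Hence
$$e(t):=\sup\,(1+|K|+|D|+|F(K)|)$$
is integrable on $[0,T)$. In particular, $\ell(t)$ is bounded below. Let $\theta=2\pi s/\ell(t)$, with $s$ measured from $x=0$, and put $f=\cos((J+1)\theta)$. Since $|\theta_t|\le Ce(t)$, we have
$$|f_t-(1+K)f_{ss}-Df_s|\le C_Je(t).$$
Choose $t_0>T/2$ such that $C_J\int_{t_0}^Te<\frac12$ and all zeros of $v-T$ at time $t_0$ are simple. Let $u$ solve the linear equation on $[t_0,T)$ with $u(t_0)=f(t_0)$. By the maximum principle, $|u-f|<\frac12$.

For small $\eta>0$, the solution $v-T+\eta u$ has at most $J$ zeros at time $t_0$, all of them simple. But once $|v-T|<\eta/2$, it has the same sign as $f$ at each of the $2J+2$ extrema of $f$. It then has at least $2J+2$ zeros, which contradicts the Sturm theorem.
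\end{proof}

Suppose now that the solution is not homogeneous. By the two lemmas, $r$ is bounded below, and $K$ and $L$ are bounded. By \eqref{red}, the metrics $g(t)$ are uniformly equivalent.

We claim that $\inf(1+2K)=0$. If not, then in the coordinates $(\theta,t)$ equation \eqref{Kt} is a uniformly parabolic equation in divergence form with bounded coefficients. The De Giorgi--Nash estimate \cite{LSU} gives a H\"older bound for $K$ up to time $T$. The remaining coefficients are built from $r$, $H$ and $\theta_t$, each of which has one more spatial derivative than $K$, because $H_s=-K-H^2$ and $\partial_\theta\theta_t=-mF(K)-\ell'/\ell$. Schauder estimates therefore bound all derivatives of $K$. Since also $1+2L>2r^{-2}$, the solution converges smoothly to a parabolic metric, contradicting the maximality of $T$.

Finally, \eqref{Kt} gives $K_t\ge-C$ at a minimum of $K$. It follows that $\min(1+2K)\le C(T-t)$. We have proven:

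\begin{theorem}[RG-2 Flow for Rotationally Symmetric Geometries]\label{neck}
Let $n\ge3$ and $\alpha>0$, and let $g_0=ds^2+r^2g_{S^{n-1}}$ be a parabolic metric on $S^1\times S^{n-1}$. Then $T<\infty$.
\begin{enumerate}
\item If $r$ is constant, then the solution is homogeneous and $r\to0$ as $t\to T$.
\item If $r$ is not constant, then the metrics $g(t)$ are uniformly equivalent and have uniformly bounded curvature on $[0,T)$, and $\min_P(1+\alpha K(P))\to0$ as $t\to T$.
\end{enumerate}
\end{theorem}

\subsection{Weakly curved geometries}

We first show that small perturbations of the cylinder exit, and then place them in an arbitrary manifold. Fix $T_0>0$. Let $g^\epsilon(t)$ be the solution \eqref{warp}, with $x\in\R/2\pi\mathbb Z$, whose initial data are
$$\rho=1,\qquad v=T_0+\epsilon\cos x.$$
Let $[0,T_\epsilon)$ be its maximal parabolic interval.

\begin{lemma}\label{model}
There is $\epsilon_1>0$ such that for $0<\epsilon\le\epsilon_1$ the solution $g^\epsilon$ exits, with $T_\epsilon<T_0$. On $[0,T_\epsilon]$ we have $\tau\ge(T_0-t)/10$ and $L>0$, while $\log\rho$ and each $\partial_s^kv$ are bounded independently of $\epsilon$. Moreover, $K_t\le-1$ wherever $K\le-\frac25$.
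\end{lemma}

\begin{proof}
Put $v=T_0+\epsilon V$, $V_k=\partial_s^kV$, $\sigma=T_0-t$, $\gamma=e^{-T_0}$ and $\mu=\epsilon/\beta$. Then
$$\tau=\sigma+\epsilon V,\qquad H=\mu V_1,\qquad K=-\mu V_2+b\mu^2V_1^2,$$
and $|V|\le1$ by the maximum principle. We work on the maximal initial subinterval of $[0,T_\epsilon)$ on which
\begin{equation}\label{boot}
\sigma\ge\tfrac54\gamma\epsilon,\qquad\tau\ge\sigma/10,\qquad|V_k|\le2\quad(k\le4).
\end{equation}
Constants may depend on $T_0$, but not on $\epsilon$. On this interval $\mu\le5\epsilon/\sigma\le C$, and $\mu(1+r^{-2})\le Ce(t)$, where now $e(t)=\epsilon\sigma^{-3/2}$. We note that $\int e\,dt\le C\epsilon^{1/2}$ and $\epsilon e\le C\epsilon^{1/2}$.

Let $\mathcal E$ be the set of polynomials in $\mu,b,r^{-2},V_1,V_2,\dots$ in which every monomial contains $\mu$ and has degree at most one in $r^{-2}$. It is closed under $\partial_s$, since
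$$\mu_s=-(b+1)\mu H,\qquad b_s=-(b-1)(3-b)H,\qquad(r^{-2})_s=-2r^{-2}H.$$
Both $F(K)$ and $V_t-V_2$ belong to $\mathcal E$. The derivative of $V_t=(1+K)V_2+DV_1$ with respect to $V_2$ is $1+2K$. So from $\partial_tV_k=\partial_s\partial_tV_{k-1}+mF(K)V_k$ we obtain, for $k\ge1$,
\begin{equation}\label{Vk}
\partial_tV_k=(1+2K)V_{k+2}+\Psi_k,\qquad\Psi_k\in\mathcal E,
\end{equation}
where $\Psi_k$ involves no $V_j$ with $j>k+1$. If we give $V_j$ the weight $\max(j-2,0)$, then each monomial of $\Psi_k$ has weight at most $k$. Hence for $k\ge5$, $\Psi_k$ has degree at most one in $V_k$.

At a maximum of $|V_k|$ we have $V_{k+1}=0$ and $V_kV_{k+2}\le0$. Since $1+2K>0$, it follows that $|V_k|\le1+C\epsilon^{1/2}$ for $k\le4$. Gronwall's inequality and induction then give $|V_k|\le C_k$ for all $k$. Also $|\log\rho|\le C\epsilon^{1/2}$, by \eqref{red}.

We now have $\partial_tV_k=V_{k+2}+O(e)$. The function $V_{k+2}+V_k$ vanishes initially and solves $u_t=u_{ss}+O(e)$, so it is $O(\epsilon^{1/2})$. Integrating $\partial_tV_k=-V_k+O(\epsilon^{1/2}+e)$, we find
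\begin{equation}\label{asym}
V_k=e^{-t}\,\partial_x^k\cos x+O(\epsilon^{1/2}).
\end{equation}
If $\sigma\ge2\epsilon$, then $\tau\ge\sigma/2$. If $\sigma\le2\epsilon$, then $V\ge-\gamma-o(1)$ as $\epsilon\to0$, so $\tau\ge\sigma/6$. Thus the last two conditions in \eqref{boot} hold strictly for small $\epsilon$.

When $\sigma=O(\epsilon)$, we write $\sigma=y\gamma\epsilon$ with $y\ge\frac54$. Then $r=o(1)$, and \eqref{asym} gives
$$\mu\gamma=\frac{1}{4(y+\cos x)}+o(1),\qquad H^2=\frac{\sin^2x}{16(y+\cos x)^2}+o(1)\le\frac1{16(y^2-1)}+o(1)\le\frac19+o(1).$$
At $x=\pi$ we have $K=-\frac1{4(y-1)}+o(1)$, which falls below $-\frac12$ before $y$ reaches $\frac54$. So \eqref{boot} holds on all of $[0,T_\epsilon)$, and $T_\epsilon<T_0$. Our bounds show that the solution extends smoothly to $T_\epsilon$, and hence $w(T_\epsilon)=0$. Since $r_s^2=r^2H^2\le C\epsilon^2\sigma^{-3/2}<1$, we have $L>0$.

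Suppose finally that $K\le-\frac25$. Then $\mu\ge\frac15$, and so $\sigma=O(\epsilon)$. We have $\epsilon\,\partial_tV_k=o(1)$ and $\tau_t=-1+o(1)$, from which $\epsilon\mu_t=4\mu^2+o(1)$ and $\epsilon b_t=o(1)$. Therefore
$$\epsilon K_t=4\mu^2(-V_2+6\mu V_1^2)+o(1)=4\mu(K+3H^2)+o(1)\le-\tfrac4{75}+o(1),$$
and $K_t\le-1$ for small $\epsilon$. As $L>0$, every plane with $W=0$ contains $\partial_s$, and so the solution exits.
\end{proof}

Let $T_*=\inf_{0<\epsilon\le\epsilon_1}T_\epsilon$. We have $T_*<T_0$, and $T_*>0$ by Lemma \ref{shadow}. Lift the solutions $g^\epsilon$ to $\R\times S^m$. We form a path of \emph{model solutions} by first decreasing $\epsilon$ from $\epsilon_1$ to $0$, which brings us to a homogeneous cylinder, and then increasing the initial radius of that cylinder to infinity.

By Lemma \ref{model}, the models have uniformly bounded geometry on $[0,T_*]$, with bounds on all derivatives of the curvature. Since $L>0$, a plane on which $W$ is small is close to a plane containing $\partial_s$, at a point where $K$ is close to $-\frac12$. Hence all of the models satisfy \eqref{trans} on $[0,T_*]$, with a common constant $2c<1$ in place of $c$. Take $k_0$ and $\delta$ from Proposition \ref{exit} for this $c$ and for slightly weaker geometric bounds. Because $\dot W$ is uniformly bounded for those $\epsilon$ with $T_\epsilon$ near $T_*$, we can choose $\epsilon_2$ and $t_*<T_*$ with $w(g^{\epsilon_2}(t_*))<\delta/2$. On $[0,t_*]$ the models vary continuously along the path, by Lemma \ref{shadow}, and $w$ has a positive lower bound.

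Now let $M$ be any closed $n$-manifold. Choose a metric $\hat g$ on $M$ which contains an isometric copy of $[-1,1]\times S^m$, for instance inside a coordinate ball. For large $j$, the static metric $j^2\hat g$ solves \eqref{flow} up to an error $O(j^{-2})$. On its cylindrical part, it differs by $O(j^{-2})$ on $[0,t_*]$ from the model of initial radius $j$.

Starting from that model, choose a finite sequence of models which runs along the path to $g^{\epsilon_2}$ and back, with consecutive terms differing by less than $1/j$ in $C^j$ on $\R\times S^m\times[0,t_*]$. Cut $M$ along $\{0\}\times S^m$, and insert a cylinder carrying one segment of $x$-length $10$ of each term. Join consecutive metrics with a fixed cutoff function of $x$ on intervals of unit length. The resulting manifold is diffeomorphic to $M$, and the resulting families $g_j(t)$ satisfy the hypotheses of Lemma \ref{shadow}.

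For large $j$, the true solution with initial metric $g_j(0)$ therefore reaches time $t_*$. At that time it is close near each point, in $C^{k_0+4}$, either to a model or to $j^2\hat g$, and on one full period it is close to $g^{\epsilon_2}$. It thus satisfies the hypotheses of Proposition \ref{exit}, which do not involve the volume or the diameter, and so it exits.

By taking first $T_0$ large, then $\epsilon_1$ small, and then $j$ large, we make the curvature of $g_j(0)$ and any finite number of its derivatives as small as we wish. Together with Corollary \ref{open} and a rescaling, this gives:

\begin{theorem}[RG-2 Flow for Weakly Curved Geometries]\label{any}
Let $M$ be a closed manifold of dimension $n\ge3$, let $\alpha,\eta>0$, and let $k\in\mathbb N$. There is a nonempty $C^\infty$-open set of parabolic metrics on $M$, satisfying
$$\alpha^{1+i/2}|\nabla^i\Rm|<\eta\qquad(0\le i\le k),$$
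whose RG-2 flows exit. In particular, each of these flows converges smoothly in finite time to a metric with $\min_P(1+\alpha K(P))=0$.
\end{theorem}

\subsection{Geometries satisfying a convex curvature condition}

By a \emph{curvature condition} we mean a nonempty open convex $O(n)$-invariant set $\Omega$ of algebraic curvature tensors. Averaging over $O(n)$ shows that $\Omega$ contains $\kappa I$ for some $\kappa$. We let $\mathcal P$ denote the condition \eqref{par}.

\subsubsection{Ricci Flow Case}
Under Ricci flow, the principal part of the curvature equation is the Laplacian. Hamilton's maximum principle then yields many preserved conditions, among them positive sectional curvature in dimension three. A closed three-manifold of positive curvature shrinks to a round point \cite{H}.

\subsubsection{RG-2 Case}
The principal part of \eqref{Rmt} is not scalar. For reaction-diffusion systems, Chueh, Conley and Smoller \cite{CCS} showed that the normals of an invariant region must be left eigenvectors of the diffusion matrix. We adapt their observation to metrics.

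For an algebraic curvature tensor $R$, with Jacobi operator $R_\xi$, define $\Sigma_\xi h=R_\xi h+hR_\xi$ on the symmetric endomorphisms $h$ of $\xi^\perp$. We call $R$ \emph{special} if there is a nonzero complex algebraic curvature tensor $N$ such that $N_\xi$ and $\Sigma_\xi N_\xi$ are linearly dependent for all $\xi\in\R^n$. This property is unchanged if we multiply $R$ by a nonzero constant or add a multiple of $I$.

\begin{lemma}\label{special}
For $n\ge3$, the special tensors form a closed nowhere dense set.
\end{lemma}

\begin{proof}
The condition is polynomial in $(R,N)$ and homogeneous in $N$. By elimination theory the special tensors form an algebraic set, so it is enough to find one tensor which is not special. Let $R$ be the Kulkarni--Nomizu product of the metric with $B=\mathrm{diag}(b_1,\dots,b_n)$, where $b_k=2^k$. For a unit vector $\xi$, the restriction of $R_\xi$ to $\xi^\perp$ is the sum of $B(\xi,\xi)$ times the identity and the compression of $B$ to $\xi^\perp$. The eigenvalues $z_1<\dots<z_{n-1}$ of this compression are analytic near $\xi=e_n$, and they are even in each of $\xi_1,\dots,\xi_{n-1}$. Evaluating its characteristic polynomial $\sum_k\xi_k^2\prod_{l\ne k}(z-b_l)$ at $b_k$, we have
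\begin{equation}\label{ell}
\xi_k^2=\frac{\prod_l(b_k-z_l)}{\prod_{l\ne k}(b_k-b_l)}.
\end{equation}
In particular, $(z_1,\dots,z_{n-1})$ ranges over a set with nonempty interior.

Near $e_n$ the sums $z_i+z_j$ with $i\le j$ are distinct, so $\Sigma_\xi$ has simple spectrum. Suppose that $N$ exists. Then $N_\xi\neq0$ for almost all $\xi$. By analyticity, $N_\xi$ lies in the eigenline belonging to one fixed pair $(i,j)$ for all $\xi$ near $e_n$. Dividing an entry of $\Sigma_\xi N_\xi$ by the same entry of $N_\xi$, we see that $z_i+z_j$ agrees with a rational function of $\xi$, homogeneous of degree zero. This function is even in every coordinate, so it is a rational function of the $\xi_k^2$. By \eqref{ell}, $z_i+z_j$ is then a symmetric function of $z_1,\dots,z_{n-1}$.

This forces $n=3$ and $(i,j)=(1,2)$. In that case $N_\xi$ is traceless for all $\xi$. So $N$ has zero Ricci tensor, and in dimension three this gives $N=0$, a contradiction.
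\end{proof}

We write $D_t\Rm$ for the rate of change under \eqref{flow} of the components of $\Rm$, in a frame which is kept orthonormal. It has the form \eqref{Rmt}, with a different $Q$.

\begin{lemma}\label{touch}
Let $a\ge0$. Let $\Omega$ be a curvature condition containing $\kappa I$, and let $(M,g_\kappa)$ be a closed manifold of constant curvature $\kappa$. Suppose that $R\in\partial\Omega$ is not special, and that $\Omega$ has only one supporting hyperplane at $R$. Then there is a metric $g_*$ on $M$, a smooth limit of metrics with curvature in $\Omega$, whose curvature meets $\partial\Omega$. Wherever it does so, it lies in any prescribed neighborhood of $R$, and $\ip{N',D_t\Rm}<0$ for every inward supporting normal $N'$ there.
\end{lemma}

\begin{proof}
Let $N$ be the inward unit normal at $R$, and let $d=\ip{N,\kappa I-R}>0$. Choose a unit vector $\xi$ for which $N_\xi$ and $\Sigma_\xi N_\xi$ are independent, and set
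$$\mathcal X(h)_{ijkl}=\xi_i\xi_kh_{jl}-\xi_i\xi_lh_{jk}-\xi_j\xi_kh_{il}+\xi_j\xi_lh_{ik}.$$
Then $\ip{N,\mathcal X(h)}=4\ip{N_\xi,h}$, and at $R$ we have $A^{pq}\xi_p\xi_q\mathcal X(h)=\mathcal X(ah+\Sigma_\xi h)$. Since $\Sigma_\xi$ is symmetric, we can choose $h$ so that
$$\ip{N,\mathcal X(h)}=1,\qquad\ip{N,\mathcal X(ah+\Sigma_\xi h)}=-1.$$

For small $\eta>0$, let $R^\eta=R+\eta(\kappa I-R)\in\Omega$. In normal coordinates for $g_\kappa$ at some point, put
$$g_{ij}=(g_\kappa)_{ij}-\tfrac13\chi\,(R^\eta-\kappa I)_{ikjl}x^kx^l.$$
Here $\chi\in[0,1]$ is a fixed smooth function of $\log|x|/\log\varrho$, equal to $1$ for $|x|\le\varrho^2$ and to $0$ for $|x|\ge\varrho$. As $\varrho\to0$ we have $|x||\partial\chi|+|x|^2|\partial^2\chi|\to0$, so the curvature is $\kappa I+\chi(R^\eta-\kappa I)+o(1)$. For small $\varrho$ it lies in $\Omega$, and at $x=0$ it equals $R^\eta$.

Choose a ball about $0$ on which $g_{ij}$ and its curvature are within $\eta^2$ of $\delta_{ij}$ and $R^\eta$. Let $\zeta$ be a cutoff function supported in this ball, with $0\le\zeta\le1$ and $\zeta(0)=1$. For $u\in[0,2d]$, define
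$$g^u=g-2u\eta\lambda^{-2}f\,h,\qquad f=\zeta(x)\cos(\lambda\,\xi\cdot x).$$
If $\lambda$ is large enough, depending on the earlier choices, then on the ball
$$\Rm=R+\eta\big(\kappa I-R-uf\mathcal X(h)\big)+O(\eta^2),\qquad\nabla_p\nabla_q\Rm=\eta\lambda^2\big(uf\xi_p\xi_q\mathcal X(h)+O(\eta)\big),$$
and $\nabla\Rm=O(\eta\lambda)$. The implied constants do not depend on $\eta$. Hence by \eqref{Rmt},
$$D_t\Rm=\eta\lambda^2\big(uf\,\mathcal X(ah+\Sigma_\xi h)+O(\eta)\big).$$

For $u=2d$ we have $\ip{N,\Rm-R}<0$ at $x=0$. So there is a first value $u_*>0$ for which the curvature meets $\partial\Omega$, and we take $g_*=g^{u_*}$. Every point of contact lies in the ball. Since the supporting hyperplane at $R$ is unique, at such a point we have $\ip{N,\Rm-R}=o(\eta)$, and every unit supporting normal is $N'=N+o(1)$, as $\eta\to0$. The first relation gives $u_*f=d+o(1)$. Thus $\ip{N',D_t\Rm}=\eta\lambda^2(-d+o(1))<0$.
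\end{proof}

Let $\Omega$ be a curvature condition properly contained in $\mathcal P$. Since $\Omega$ is the interior of its closure, the open set $\mathcal P\setminus\overline\Omega$ is not empty. By Lemma \ref{special} it contains a tensor which is not special. The segment from $\kappa I$ to this tensor crosses $\partial\Omega$ at a point of $\mathcal P$ which is not special either. Points with a unique supporting hyperplane are dense in the boundary of a convex set, so some nearby $R\in\partial\Omega\cap\mathcal P$ satisfies the hypotheses of Lemma \ref{touch}. Closed manifolds of constant curvature $\kappa$ exist for every $\kappa$ and $n$.

The resulting metric $g_*$ is parabolic, and its flow leaves $\overline\Omega$ at once. By continuous dependence, the flows of nearby metrics with curvature in $\Omega$ leave $\overline\Omega$ as well. The remaining case $\Omega=\mathcal P$ is covered by Theorem \ref{any}, and so we have:

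\begin{theorem}[RG-2 Flow and Convex Curvature Conditions]\label{none}
Let $n\ge3$ and $\alpha>0$. For every nonempty open convex $O(n)$-invariant set $\Omega\subset\mathcal P$, there is an RG-2 flow on a closed $n$-manifold, smooth on some interval $[0,t_1]$ and parabolic on $[0,t_1)$, whose curvature lies everywhere in $\Omega$ at time $0$ but not at time $t_1$. If $\Omega\ne\mathcal P$, the flow can be chosen to leave $\overline\Omega$ while it is still parabolic.
\end{theorem}

To finish, let $\Omega$ be the condition of positive sectional curvature, and let $M=S^n$. We find a suitable $R\in\partial\Omega$ as above, starting from a non-special tensor with a negative sectional curvature. This time we apply Lemma \ref{touch} with $a=0$. The metric $g_*$ has nonnegative curvature and has some flat planes. Each flat plane $P$ defines a supporting functional $K(P)$ of $\Omega$. Since $P$ minimizes $K$, the motion of the frame does not affect the rate of change of $K(P)$, and so $\dot W(P)<0$.

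By compactness and continuity, there is $c>0$ such that \eqref{trans} holds for all small $a$ and all metrics near $g_*$. Take $a>0$ small, and take a positively curved metric close to $g_*$. Then $w=a+2\min K$ is positive and as small as we like. The number $\delta$ in Proposition \ref{exit} does not depend on $a$, so the solution exits. Rescaling the metric to obtain the given coupling, and applying Corollary \ref{open}, we arrive at our last result.

\begin{theorem}[RG-2 Flow for Positively Curved Geometries]\label{pos}
For every $n\ge3$ and $\alpha>0$, there is a nonempty $C^\infty$-open set of metrics of positive sectional curvature on $S^n$ whose RG-2 flows exit. Each of these flows converges smoothly in finite time to a metric whose least sectional curvature is $-1/\alpha$.
\end{theorem}

\end{document}
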